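# The quadratic Poisson Gel'fand–Kirillov problem without nilpotence or higher derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an iterated Poisson–Ore extension of an arbitrary field, with diagonal Poisson derivations $\alpha_i$ and arbitrary skew derivations $\delta_i$. We prove that the fraction field of a Poisson prime quotient of $A$ has log-canonical generators if and only if it contains no elements $u,v$ with $\{u,v\}=1$. A simple non-resonance condition excludes such elements for all primes at once. This removes local nilpotence from the Gel'fand–Kirillov theorem of Goodearl and Launois, and all hypotheses on higher derivations from that of Launois and Lecoutre. We also determine which separable fraction fields occur in positive characteristic, and we classify Poisson affine fields up to isomorphism.

## 1. Introduction

Throughout, $K$ is a field of characteristic $p\ge 0$. Derivations and isomorphisms are $K$-linear, and brackets are alternating. A *Poisson prime* is a prime ideal that is also a Poisson ideal. We write $Z(F)$ for the Poisson centre of $F$. A finitely generated extension $F/K$ is *separable* if it has a separating transcendence basis. This is automatic when $K$ is perfect.

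For an alternating matrix $\mu$ over $K$, let $K_\mu[Y_1,\dots,Y_n]$ be the polynomial algebra with $\{Y_i,Y_j\}=\mu_{ij}Y_iY_j$. This is a *Poisson affine space*. Its localisation $K_\mu[Y_1^{\pm1},\dots,Y_n^{\pm1}]$ is a *Poisson torus*, and its fraction field $K_\mu(Y_1,\dots,Y_n)$ is a *Poisson affine field*. A finite family of nonzero elements of a Poisson field is *log-canonical* if $\{y_i,y_j\}\in Ky_iy_j$ for all $i,j$. A *Weyl pair* is a pair $u,v$ with $\{u,v\}=1$.

We call a Poisson algebra $A=K[X_1,\dots,X_n]$ *triangular* if
$$
\{X_i,X_j\}=\lambda_{ij}X_iX_j+g_{ij},\qquad \lambda_{ij}\in K,\quad g_{ij}\in A_{i-1}:=K[X_1,\dots,X_{i-1}]\qquad (j<i).
$$
Extend the $\lambda_{ij}$ to an alternating matrix $\lambda$. Define derivations of $A_{i-1}$ by $\alpha_i(X_j)=\lambda_{ij}X_j$ and $\delta_i(X_j)=g_{ij}$. Then
$$
\{X_i,a\}=\alpha_i(a)X_i+\delta_i(a)\qquad(a\in A_{i-1}),
$$
so $A$ is the iterated Poisson–Ore extension $K[X_1][X_2;\alpha_2,\delta_2]_P\cdots[X_n;\alpha_n,\delta_n]_P$. Comparing coefficients of $X_i$ in the Jacobi identity shows that $\alpha_i$ is a Poisson derivation. A derivation is *diagonal* if every variable $X_j$ in its domain is an eigenvector.

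The quadratic Poisson Gel'fand–Kirillov problem asks whether $\operatorname{Frac}A$ is a Poisson affine field. For a Poisson prime $P$, it asks the same about $\operatorname{Frac}(A/P)$, possibly over a larger ground field.

### 1.1 Previous results

The earlier theorems assume
$$
\delta_i\alpha_i-\alpha_i\delta_i=\eta_i\delta_i,\qquad \eta_i\in K^\times, \tag{1}
$$
together with a nilpotence hypothesis.

* Goodearl and Launois [GL, Theorems 3.3 and 3.9] take $p=0$ and all $\delta_i$ locally nilpotent. They prove that $\operatorname{Frac}A\cong K_\lambda(Y_1,\dots,Y_n)$, and that each $\operatorname{Frac}(A/P)$ is a Poisson affine field over an extension of $K$. In [GL, §5] they show that Poisson affine fields in characteristic zero have no Weyl pair, and they partially solve the isomorphism problem for these fields.

* Launois and Lecoutre [LL1, Theorem 3.3], [LL2] allow any $p$. They require each $\delta_i$ to extend to an iterative, locally nilpotent higher skew Poisson derivation compatible with the later $\alpha_j$. They obtain $\operatorname{Frac}(A/P)\cong\operatorname{Frac}(K_\lambda[Y]/Q)$ for some Poisson prime $Q$. Their main theorem [LL1, Theorem 1.1] adds a torus action and states that $\operatorname{Frac}(A/P)$ is a Poisson affine field when $P$ is invariant. They note that the higher derivation hypothesis is difficult to check, and they leave open the case of non-invariant primes for $p>0$ [LL1, §3].

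* Goodearl and Yakimov [GY] obtain much finer structure for Poisson nilpotent algebras. They too assume $p=0$, a torus action and local nilpotence.

In the noncommutative setting, Jordan [J] treats iterated Ore extensions with diagonal automorphisms and arbitrary skew derivations. His algorithm finds either a quantum torus between the algebra and its division ring, or a Weyl algebra inside that division ring. In characteristic zero the two outcomes are exclusive. The case $P=0$ of Theorem A is a Poisson counterpart of this dichotomy, and our construction, like his, starts from the first variable.

### 1.2 New results

Call $A$ **non-resonant** if, for all $j<i$, every monomial $X_1^{m_1}\cdots X_{i-1}^{m_{i-1}}$ occurring in $g_{ij}$ satisfies
$$
\sum_{l<i}m_l\lambda_{il}\ne\lambda_{ij}\quad\text{in }K.
$$
We have $[\alpha_i,X^m\partial_j]=(\sum_l m_l\lambda_{il}-\lambda_{ij})X^m\partial_j$. So non-resonance says that $\delta_i$ is a sum of eigenvectors of $\operatorname{ad}\alpha_i$ with nonzero eigenvalues. In particular, (1) alone implies non-resonance.

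**Theorem A.** *Let $A$ be any triangular Poisson algebra over any field $K$. Let $P$ be a Poisson prime and $F=\operatorname{Frac}(A/P)$. The following are equivalent.*

* *(a) $F$ contains no Weyl pair.*
* *(b) $F$ is generated over $K$ by a log-canonical family.*
* *(c) $F\cong\operatorname{Frac}(K_\lambda[Y_1,\dots,Y_n]/Q)$ for some Poisson prime $Q$.*

*In the cases indicated, they are also equivalent to the following.*

* *(d) (If $P=0$.) $A[f^{-1}]\cong K_\lambda[Y_1^{\pm1},\dots,Y_n^{\pm1}]$ for some nonzero $f\in A$.*
* *(e) (If $p=0$.) $F$ is a Poisson affine field over $Z(F)$, whose matrix has entries in $K$.*
* *(f) (If $F/K$ is separable.) $F$ is a finite separable extension of a Poisson affine field over $K$, obtained by adjoining Poisson central elements.*

*If $A$ is non-resonant, these conditions hold for every Poisson prime $P$.*

Thus, when $P=0$ or $p=0$, a Weyl pair is the only obstruction to the Gel'fand–Kirillov property.

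Our direct strengthening of [LL1, Theorem 1.1] uses only the following hypothesis.

> **(H)** For $1\le i\le n$ there is a diagonal Poisson derivation $h_i$ of $A$ with $h_i(X_j)=\lambda_{ij}X_j$ for $j<i$, and $h_i(X_i)=\rho_iX_i$ with $\rho_i\ne0$.

**Theorem B.** *Let $A$ be triangular and satisfy (H). Let $P$ be a Poisson prime stable under $h_1,\dots,h_n$, and let $F=\operatorname{Frac}(A/P)$. Then $F$ is a Poisson affine field over $K$ if and only if $F/K$ is separable. In particular, it always is one when $K$ is perfect.*

*When $F/K$ is separable, there are a subset $w\subseteq\{1,\dots,n\}$ and a nonzero $f\in A/P$ such that*
$$
(A/P)[f^{-1}]\cong K_{\lambda_w}[Y_j^{\pm1}:j\in w],\qquad \lambda_w=(\lambda_{ij})_{i,j\in w}.
$$
*There are at most $2^n$ such primes $P$.*

The torus hypothesis [LL1, Hypothesis 3.3.1] implies (H). There $K$ is infinite, so the torus action is a $\mathbb Z^r$-grading and invariant ideals are graded. One lets $h_i$ act in degree $d$ by the scalar $(\gamma_i|d)$, where $\gamma_i$ is the vector supplied by that hypothesis. Every torus-invariant ideal is then stable under the $h_i$.

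Separability cannot be omitted, even under all the hypotheses of [LL1]. Example 6.2 shows that the statement in the arXiv version of that paper needs this correction over imperfect fields.

The next theorem shows that (f) is best possible. It answers negatively the question left open in [LL1, §3].

**Theorem C.** *Let $p>0$. Every finite separable extension of $K_\mu(z_1,\dots,z_d)$, with the extended bracket, is the fraction field of a Poisson prime quotient of a Poisson affine space in $d+1$ variables. If $K$ is algebraically closed, there is such a quotient in three variables whose fraction field is not a Poisson affine field over any extension of $K$.*

Finally, we determine how unique the normal form is. This completes the classification begun in [GL, §5] and extends it to all characteristics.

**Theorem D.** *Over any field $K$, we have $K_\lambda(Y_1,\dots,Y_n)\cong K_\mu(Y_1,\dots,Y_n)$ if and only if $\mu=G^{T}\lambda G$ for some $G\in GL_n(\mathbb Z)$.*

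Example 6.1 gives algebras covered by Theorems A and B that fail the earlier hypotheses.

## 2. Fields with log-canonical generators

Let $y_1,\dots,y_s$ be a log-canonical family in a Poisson field $F$, with $\{y_i,y_j\}=\Lambda_{ij}y_iy_j$. Put
$$
D_j=y_j^{-1}\{y_j,-\}.
$$
These are $Z(F)$-linear derivations of $F$, and $D_j(y^m)=(\Lambda m)_j\,y^m$ for $m\in\mathbb Z^s$.

**Lemma 2.1.** *The $D_j$ commute. A Poisson derivation $\beta$ with $\beta(y_j)\in Ky_j$ commutes with $D_j$.*

*Proof.* Write $H_a=\{a,-\}$, so that $[H_a,H_b]=H_{\{a,b\}}$. Then
$$
\begin{aligned}
[D_i,D_j]&=(y_iy_j)^{-1}H_{\{y_i,y_j\}}+D_i(y_j^{-1})H_{y_j}-D_j(y_i^{-1})H_{y_i}\\
&=\Lambda_{ij}(D_i+D_j)-\Lambda_{ij}D_j-\Lambda_{ij}D_i=0.
\end{aligned}
$$
If $\beta(y_j)=cy_j$, then $\beta D_j(a)=-cD_j(a)+cD_j(a)+D_j\beta(a)$. ∎

We shall repeatedly use the following fact of linear algebra. If a vector space is spanned by joint eigenvectors of finitely many commuting operators, then every subspace stable under them is the direct sum of its joint eigenspaces. All eigenvalues in this paper lie in $K$.

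We also use [H, Theorem II.8.6A]: for a finitely generated extension $F/K$, one has $\dim_F\Omega_{F/K}\ge\operatorname{trdeg}_KF$, with equality exactly when $F/K$ is separable. It has the following consequence.

> **(S)** If $F/K$ is separable and $du_1,\dots,du_d$ is a basis of $\Omega_{F/K}$, then the $u_i$ are algebraically independent and $F/K(u_1,\dots,u_d)$ is finite separable.

Indeed, $\Omega_{F/K(u_1,\dots,u_d)}=0$ and $d=\operatorname{trdeg}_KF$.

**Lemma 2.2.** *Suppose $F=K(y_1,\dots,y_s)$, where the $y_j$ need not be algebraically independent. Put $Z=Z(F)$. There is an invertible monomial change to generators $z_1,\dots,z_s$, and an integer $r\le s$, with the following properties.*

1. *The matrix of the $z_i$ is $\mu\oplus0$, where $\mu$ has size $r$ and $\{m\in\mathbb Z^r:\mu m=0\}=p\mathbb Z^r$. The elements $z_{r+1},\dots,z_s$ lie in $Z$, and $F=Z(z_1,\dots,z_r)$.*
2. *If $p=0$, then $z_1,\dots,z_r$ are algebraically independent over $Z$. If $p>0$, the monomials $z_1^{m_1}\cdots z_r^{m_r}$ with $0\le m_i<p$ form a $Z$-basis of $F$.*
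3. *$F$ contains no Weyl pair.*
4. *If $F/K$ is separable, then $F$ satisfies condition (f) of Theorem A.*

*Proof.* (1) Let $\Gamma=\{m\in\mathbb Z^s:\Lambda m=0\}$. The group $\mathbb Z^s/\Gamma$ embeds in $K^s$. So it is free if $p=0$, and is killed by $p$ if $p>0$. In either case $\mathbb Z^s$ has a basis $e_1,\dots,e_s$ such that $\Gamma$ is generated by $pe_1,\dots,pe_r,e_{r+1},\dots,e_s$. Take $z_i=y^{e_i}$.

(2) Monomials with exponents distinct modulo $\Gamma$ have distinct joint eigenvalues under the $Z$-linear operators $D_j$. They are therefore linearly independent over $Z$. This proves the assertion for $p=0$. For $p>0$, the listed monomials also span, because $z_i^p\in Z$.

(3) It suffices to find a $Z$-linear map $\tau:F\to Z$ with $\tau(1)=1$ that kills all brackets.

For $p>0$, let $\tau$ take the coefficient of $1$ in the basis from (2). We have $\{z^m,z^{m'}\}=(m^T\mu m')z^{m+m'}$. If $m+m'\notin p\mathbb Z^r$, then $\tau(z^{m+m'})=0$. If $m+m'\in p\mathbb Z^r$, then $m^T\mu m'=-m^T\mu m=0$.

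For $p=0$ we use Laurent series, as in [GL, §5]. Embed $F$ in $Z((z_1))\cdots((z_r))$ and let $\tau$ be the constant term. With $\theta_i=z_i\partial/\partial z_i$ we have $\tau\theta_i=0$. Since $\mu$ is alternating,
$$
\{u,v\}=\sum_{i,j}\mu_{ij}\theta_i(u)\theta_j(v)=\sum_i\theta_i\Big(u\sum_j\mu_{ij}\theta_j(v)\Big),
$$
so $\tau\{u,v\}=0$.

(4) By (2), the $Z$-linear derivations $\partial/\partial z_i$ of $F$ exist for $i\le r$. For $p>0$ this uses the presentation $F\cong Z[t_1,\dots,t_r]/(t_i^p-z_i^p)$. Hence $dz_1,\dots,dz_r$ are linearly independent in $\Omega_{F/K}$, while $dz_1,\dots,dz_s$ span it. After renumbering the central generators, $dz_1,\dots,dz_d$ is a basis for some $d\ge r$. By (S), $K(z_1,\dots,z_d)$ is a Poisson affine field over which $F$ is finite separable. The remaining generators are central. ∎

## 3. The main construction

Fix a triangular algebra $A$ and a Poisson prime $P$. Put
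$$
P_k=P\cap A_k,\qquad \bar A_k=A_k/P_k,\qquad F_k=\operatorname{Frac}\bar A_k\subseteq F=\operatorname{Frac}(A/P).
$$
Let $x_j$ be the image of $X_j$ in $F$. A derivation of $A_k$ that preserves $P_k$ induces derivations of $\bar A_k$, of all its localisations, and of $F_k$. We denote them by the same letter. They are Poisson derivations if the original one is.

**Proposition 3.1.** *Assume that $F$ contains no Weyl pair, or that $A$ is non-resonant. Then there are a set $w\subseteq\{1,\dots,n\}$ and elements $y_j\in F_j^\times$ for $j\in w$ with the following properties. For $0\le k\le n$, put $w_k=w\cap\{1,\dots,k\}$ and $T_k=\bar A_k[y_j^{\pm1}:j\in w_k]$.*

* *(I1) $F_k=K(y_j:j\in w_k)$, and $\{y_i,y_j\}=\lambda_{ij}y_iy_j$ for $i,j\in w_k$.*
* *(I2) $T_k=\bar A_k[f_k^{-1}]$ for some nonzero $f_k\in\bar A_k$.*
* *(I3) $T_k$ is spanned by joint eigenvectors of the derivations $D_j=y_j^{-1}\{y_j,-\}$, $j\in w_k$.*
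* *(I4) If $\beta$ is a diagonal Poisson derivation of $A_k$ preserving $P_k$, with $\beta(X_j)=\beta_jX_j$, then $\beta(y_j)=\beta_jy_j$ for $j\in w_k$.*

*If $\alpha_{k+1}(P_k)\subseteq P_k$ for all $k<n$, then moreover $T_n=K[y_j^{\pm1}:j\in w]$.*

*Proof.* We construct the data by induction on $k$, starting with $w_0=\emptyset$ and $T_0=K$. Suppose (I1)–(I4) hold at level $k<n$. By (I2), $T_k$ is a Poisson algebra in which the $y_j$ are units, so the $D_j$ preserve it.

Write $\alpha=\alpha_{k+1}$, $\delta=\delta_{k+1}$ and $x=x_{k+1}$. For $a\in P_k$ we have $\{X_{k+1},a\}\in P$, so
$$
\overline{\alpha(a)}\,x+\overline{\delta(a)}=0\quad\text{in }F. \tag{2}
$$

**Case 1: $\alpha(P_k)\not\subseteq P_k$.**

Let $I\neq0$ be the image of $\alpha(P_k)$ in $\bar A_k$. For $a\in P_k$ and $b\in A_k$,
$$
\alpha(ba)\equiv b\,\alpha(a),\qquad \alpha\{b,a\}\equiv\{b,\alpha(a)\}\pmod{P_k}.
$$
Thus $I$ is a Poisson ideal. So $IT_k$ is stable under the $D_j$, and by (I3) it contains a nonzero joint eigenvector $c$. By (2), $cx\in T_k$. Hence $x=c^{-1}(cx)$ lies in $F_k$ and is a finite sum of joint eigenvectors.

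Put $w_{k+1}=w_k$. Then $F_{k+1}=F_k$ and $T_{k+1}=T_k[x]=\bar A_{k+1}[f_k^{-1}]$, which gives (I1) and (I2). The span of all joint eigenvectors in $F_k$ is a subalgebra containing $T_k$ and $x$. It therefore contains $T_{k+1}$ as a subspace stable under the $D_j$, which gives (I3). Property (I4) follows by restricting $\beta$ to $A_k$.

**Case 2: $\alpha(P_k)\subseteq P_k$.**

By (2), $\delta(P_k)\subseteq P_k$ too. So $\alpha$ and $\delta$ act on $F_k$ and preserve $T_k$, and
$$
\{x,a\}=\alpha(a)x+\delta(a)\qquad(a\in F_k).
$$
For $j\in w_k$ put $\ell_j=\lambda_{k+1,j}$. By (I4), $\alpha(y_j)=\ell_jy_j$. Define
$$
E_j=D_j+\ell_j,\qquad d_j=\delta(y_j)/y_j\in T_k .
$$
The $E_j$ are commuting operators on $F$, and $E_jx=-d_j$. Consequently
$$
E_id_j=E_jd_i\qquad(i,j\in w_k). \tag{3}
$$

*Step 1: correcting $x$.* By (I3), $T_k=\bigoplus_{\chi\in K^{w_k}}V_\chi$, where $E_j$ acts on $V_\chi$ as $\chi_j$. Write $d_j=\sum_\chi d_{j,\chi}$ accordingly. Then (3) reads $\chi_id_{j,\chi}=\chi_jd_{i,\chi}$.

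For each $\chi\ne0$, choose $i$ with $\chi_i\neq0$ and set $\xi_\chi=d_{i,\chi}/\chi_i$. This does not depend on $i$, and $E_j\xi_\chi=d_{j,\chi}$ for all $j$. Put
$$
\xi=\sum_{\chi\ne0}\xi_\chi\in T_k,\qquad y=x+\xi .
$$
The sum is finite, and
$$
E_jy=-d_{j,0}\qquad(j\in w_k). \tag{4}
$$

*Step 2: a nonzero $d_{j,0}$ produces a Weyl pair.* Suppose $z=d_{j,0}\neq0$. Then $D_jz=-\ell_jz$ and $D_jy=-\ell_jy-z$. Hence $D_j(y/z)=-1$, that is,
$$
\Big\{\frac{y}{z\,y_j},\,y_j\Big\}=1. \tag{5}
$$

*Step 3: non-resonance forces all $d_{j,0}$ to vanish.* Let $z\in V_0$. Then $\{z,y_j\}=\ell_jy_jz=z\,\alpha(y_j)$ for all $j\in w_k$. By (I1), the derivations $\{z,-\}$ and $z\alpha$ of $F_k$ coincide. Evaluating them at $z$ gives $z\,\alpha(z)=0$. Therefore
$$
\alpha(V_0)=0. \tag{6}
$$

If $A$ is non-resonant, there is a polynomial $q\in K[t]$ with $q(0)\ne0$ and $q(\operatorname{ad}\alpha)\delta=0$. This identity passes from $A_k$ to $F_k$. For every derivation $\varepsilon$ of $F_k$ we have
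$$
[\alpha,\varepsilon](y_j)/y_j=\alpha\big(\varepsilon(y_j)/y_j\big).
$$
It follows that $q(\alpha)d_j=0$. By Lemma 2.1, $\alpha$ preserves each $V_\chi$, so $q(\alpha)d_{j,0}=0$. By (6) this says $q(0)d_{j,0}=0$, so $d_{j,0}=0$.

*Step 4: completing the induction.* By Step 2 or Step 3, according to which assumption holds, all $d_{j,0}$ vanish. By (4), $E_jy=0$ for all $j\in w_k$. This means that $\{y,y_j\}=\ell_jy\,y_j$, and hence
$$
\{y,a\}=\alpha(a)y\qquad(a\in F_k). \tag{7}
$$

If $y=0$, then $x=-\xi\in T_k$. Put $w_{k+1}=w_k$. Then $T_{k+1}=T_k$, and (I1)–(I4) persist.

If $y\ne0$, put $w_{k+1}=w_k\cup\{k+1\}$ and $y_{k+1}=y$. Property (I1) is clear. Also
$$
T_{k+1}=T_k[y^{\pm1}]=\bar A_{k+1}[f_k^{-1}][y^{-1}],
$$
with $y\in\bar A_{k+1}[f_k^{-1}]$. Clearing the denominator of $y$ gives (I2).

For (I3), equation (7) shows that $D_{k+1}$ acts on $T_k$ as $\alpha$. This action is diagonalisable, since $T_k$ is generated by the $\alpha$-eigenvectors $x_j$ and $y_j^{\pm1}$. It commutes with the earlier $D_j$. So $T_k$ is spanned by joint eigenvectors of all the $D_j$ with $j\in w_{k+1}$. The element $y$ is such an eigenvector too, which proves (I3).

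For (I4), let $\beta$ be a diagonal Poisson derivation of $A_{k+1}$ preserving $P_{k+1}$. It preserves $T_k$. By (I4) at level $k$ and Lemma 2.1, it commutes on $F_{k+1}$ with $E_j$ for each $j\in w_k$. Consider
$$
\beta(y)-\beta_{k+1}y=\beta(\xi)-\beta_{k+1}\xi .
$$
The left side is killed by all these $E_j$. The right side lies in $\bigoplus_{\chi\ne0}V_\chi$. So both sides vanish, which proves (I4).

Finally, in Case 2 we have $T_{k+1}=T_k$ or $T_{k+1}=T_k[y_{k+1}^{\pm1}]$. This proves the last assertion. ∎

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** Suppose that (a) holds or that $A$ is non-resonant, and apply Proposition 3.1. Send $Y_j$ to $y_j$ for $j\in w$, and to $0$ for $j\notin w$. This defines a Poisson homomorphism $K_\lambda[Y_1,\dots,Y_n]\to F$ whose image has fraction field $F$. Its kernel is a Poisson prime, so (c) holds.

Clearly (c) implies (b), and (b) implies (a) by Lemma 2.2(3). This proves the equivalence of (a), (b) and (c), and the assertion about non-resonant algebras.

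By Lemma 2.2, (b) implies (e) and (f) in their respective cases. Conversely, each of (d), (e) and (f) implies (b). For (e), note that $Z(F)$ is finitely generated over $K$, being an intermediate field of $F/K$.

It remains to show that (a) implies (d) when $P=0$. In that case every step falls under Case 2. Also $y=x+\xi\ne0$, because $x\notin F_k$. Thus $w=\{1,\dots,n\}$ and
$$
A[f_n^{-1}]=K[y_1^{\pm1},\dots,y_n^{\pm1}].
$$
The $y_j$ are algebraically independent because $\operatorname{trdeg}_KF=n$. ∎

**Proof of Theorem B.** Applying $h_i$ to the formula for $\{X_i,X_j\}$ gives $\alpha_i(g_{ij})=(\lambda_{ij}+\rho_i)g_{ij}$. Since $\rho_i\ne0$, the algebra $A$ is non-resonant.

Each $\alpha_{k+1}$ is the restriction of $h_{k+1}$ to $A_k$, so it preserves $P_k$. Proposition 3.1 therefore gives
$$
(A/P)[f_n^{-1}]=K[y_j^{\pm1}:j\in w].
$$
For $i\in w$, consider the derivation $\varepsilon_i=h_i-D_i$ of $F$. By (I1) and (I4),
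$$
\varepsilon_i(y_j)=0\quad(j\in w,\ j<i),\qquad \varepsilon_i(y_i)=\rho_iy_i\ne0 .
$$
So the matrix $(\varepsilon_i(y_j))_{i,j\in w}$ is invertible, and the $dy_j$ are linearly independent in $\Omega_{F/K}$. They also span it. If $F/K$ is separable, then (S) shows that the $y_j$ are algebraically independent. This gives the required Poisson torus. Conversely, a Poisson affine field over $K$ is purely transcendental, hence separable.

For the count, we show that a prime $P$ with $F/K$ separable is determined by $w$. The construction up to level $k$, and the element $\xi\in F_k$ of the next step, depend only on $P_k$. If $k+1\notin w$, then $P_{k+1}$ is the kernel of the map $A_k[X_{k+1}]\to F_k$ sending $X_{k+1}$ to $-\xi$. If $k+1\in w$, then $x_{k+1}$ is transcendental over $F_k$, so $P_{k+1}=P_k[X_{k+1}]$. By induction, $w$ determines $P$. ∎

The construction also extends the Poisson Dixmier–Moeglin theorems of [GL, Corollary 1.8] and [LL2]. The former uses a torus action and the latter uses local nilpotence.

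**Corollary 4.1.** *Let $p=0$, and let $A$ be triangular and non-resonant. For a Poisson prime $P$, the following are equivalent:*

* *$P$ is locally closed in the Poisson prime spectrum;*
* *$P$ is the largest Poisson ideal contained in some maximal ideal;*
* *$Z(\operatorname{Frac}(A/P))$ is algebraic over $K$.*

*Proof.* In any finitely generated Poisson algebra in characteristic zero, each condition implies the next [O, Propositions 1.7 and 1.10]. Assume the last, and use the notation of Proposition 3.1.

A nonzero Poisson ideal of $T_n$ contains a nonzero joint eigenvector $c$ of the $D_j$. Let $R=K[y_j^{\pm1}:j\in w]$. The nonzero subspace $\{t\in R:tc\in R\}$ is stable under the $D_j$, so it contains a nonzero joint eigenvector $t$. Both $t$ and $tc$ have the joint eigenvalues of Laurent monomials in the $y_j$. Hence $c=y^mz$ for some $m$ and some $z\in T_n\cap Z(F)$.

Since $z$ is nonzero and algebraic over $K$, it is a unit of $T_n$. So $T_n=(A/P)[f_n^{-1}]$ has no proper nonzero Poisson ideal. Every nonzero Poisson prime of $A/P$ therefore contains $f_n$, and $P$ is locally closed. ∎

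## 5. Proofs of Theorems C and D

**Proof of Theorem C.** Let $F$ be a finite separable extension of $E=K_\mu(z_1,\dots,z_d)$. The derivations $\theta_i=z_i\partial/\partial z_i$ extend uniquely to $F$, and the extensions commute. The extended bracket is $\{u,v\}=\sum_{i,j}\mu_{ij}\theta_i(u)\theta_j(v)$.

Write $F=E(\zeta)$. By separability, $F=E(\zeta^p)$, and $\zeta^p$ is Poisson central. So the map
$$
K_{\mu\oplus0}[Y_1,\dots,Y_{d+1}]\to F,\qquad Y_i\mapsto z_i\ \ (i\le d),\qquad Y_{d+1}\mapsto\zeta^p
$$
is a Poisson homomorphism, and its image has fraction field $F$.

Now let $K$ be algebraically closed. Let $L$ be the function field of an elliptic curve, and choose $z_1\in L$ with $L/K(z_1)$ finite separable. Take $F=L(z_2)$ with $\{z_1,z_2\}=z_1z_2$.

Suppose $F$ is a Poisson affine field over some $K'\supseteq K$. The bracket is nonzero, so there are at least two variables. Since $\operatorname{trdeg}_KF=2$, this forces $K'=K$. Then $L$ lies in a purely transcendental extension of $K$. This is impossible, because there is no nonconstant rational map from an affine space to an elliptic curve. ∎

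**Proof of Theorem D.** If $\mu=G^T\lambda G$ with $G\in GL_n(\mathbb Z)$, the monomial substitution given by the columns of $G$ is an isomorphism.

Conversely, let $F=K(x_1,\dots,x_n)=K(y_1,\dots,y_n)$, where both families are algebraically independent and log-canonical, with matrices $\lambda$ and $\mu$. By Lemma 2.2, after monomial changes we may assume that
$$
\lambda=\lambda'\oplus0,\qquad \mu=\mu'\oplus0,
$$
where $\lambda'$ and $\mu'$ have size $r$ and integer kernel $p\mathbb Z^r$. The two sizes agree, because $r=\operatorname{trdeg}_{Z(F)}F$ if $p=0$, and $p^r=[F:Z(F)]$ if $p>0$.

We compare leading terms, in the spirit of [GL, §5]. Order $\mathbb Z^n$ lexicographically. Let $\nu(u)$ be the largest exponent of a nonzero Laurent polynomial $u$ in the $x_i$. Extend $\nu$ to a surjective homomorphism $F^\times\to\mathbb Z^n$. The set $N=\{0\}\cup\{u:\nu(u)<0\}$ is an additive group, and $N\cap K=0$. For $u,v\in F^\times$,
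$$
\frac{\{u,v\}}{uv}\equiv\nu(u)^T\lambda\,\nu(v)\pmod N .
$$
For Laurent polynomials this follows by expansion. It extends to $F^\times$ because both sides turn products in either argument into sums.

Let $G$ be the integer matrix with columns $\nu(y_1),\dots,\nu(y_n)$. The congruence gives
$$
\mu=G^T\lambda G. \tag{8}
$$

*Case $r=n$.* If $\det G=0$, then $Gm=0$ for some primitive $m\in\mathbb Z^n$. By (8), $\mu m=0$, so $m\in p\mathbb Z^n$, a contradiction. Thus $\det G\ne0$, and distinct monomials in the $y_j$ have distinct values under $\nu$. Every nonzero polynomial in the $y_j$ therefore has its value in $G\mathbb Z^n$. Since the $y_j$ generate $F$, we get $\mathbb Z^n=\nu(F^\times)=G\mathbb Z^n$. So $G\in GL_n(\mathbb Z)$.

*Case $r<n$ and $p=0$.* By Lemma 2.2, both $x_1,\dots,x_r$ and $y_1,\dots,y_r$ are algebraically independent generators of $F$ over $Z(F)$. The first case, applied over the ground field $Z(F)$, shows that $\lambda'$ and $\mu'$ are congruent under $GL_r(\mathbb Z)$.

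*Case $r<n$ and $p>0$.* Let $G'$ be the upper left $r\times r$ block of $G$, reduced modulo $p$. By (8), $\mu'=G'^T\lambda'G'$. Since $\mu'$ kills no nonzero vector of $\mathbb F_p^r$, the matrix $G'$ is invertible. The block diagonal matrix
$$
\operatorname{diag}\big(G',(\det G')^{-1},1,\dots,1\big)\in SL_n(\mathbb F_p)
$$
carries $\lambda$ to $\mu$. It is a product of elementary matrices, so it lifts to $SL_n(\mathbb Z)$. ∎

## 6. Examples

**Example 6.1 (algebras outside the earlier theorems).** For integers $a,b\ge1$, let $A=K[x,y,z]$ with
$$
\{x,y\}=xy,\qquad\{y,z\}=yz+x^a,\qquad\{z,x\}=zx+y^b .
$$
The Jacobi identity is checked directly. Quantum analogues of these algebras appear in [J, §3]. The algebra is triangular in the order $x,y,z$, with
$$
\alpha_3=x\partial_x-y\partial_y,\qquad \delta_3=y^b\partial_x-x^a\partial_y .
$$

*(i) The field $\operatorname{Frac}A$ is a Poisson affine field if and only if $(a+1)(b+1)\ne0$ in $K$.*

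This inequality is exactly non-resonance. When it holds, the construction gives the log-canonical coordinates
$$
x,\qquad y,\qquad z+\frac{x^a}{(a+1)y}+\frac{y^b}{(b+1)x}.
$$
When it fails, one of $d_1=y^b/x$ and $d_2=-x^a/y$ lies in $V_0$, and (5) gives a Weyl pair.

*(ii) In no characteristic does $\delta_3$ extend to a locally nilpotent iterative higher derivation.*

Suppose $(\Delta_k)$ were such an extension, with $\Delta_1=\delta_3$. For $u\neq 0$, let $|u|\geq 0$ be the degree in $t$ of $\sum_k\Delta_k(u)t^k$. This degree is additive on products. Since $\Delta_k\Delta_1=(k+1)\Delta_{k+1}$, we have $|\delta_3u|<|u|$ whenever $\delta_3u\ne0$. Thus $b|y|<|x|$ and $a|x|<|y|$, which is impossible.

*(iii) If $p>0$ divides $a+b+2$ but not $a+1$, then (H) holds and comes from a torus action.*

Give $x,y,z$ the degrees $b+1$, $a+1$, $ab-1$. The bracket is homogeneous of degree zero. Dividing the Euler derivation by $b+1$ gives
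$$
h=x\partial_x-y\partial_y+(a+1)z\partial_z .
$$
Take $h_1=h_3=h$ and $h_2=-h$. By (ii), the higher derivation hypothesis of [LL1] does not follow from its torus hypothesis.

*(iv) For $K=\mathbb C$, no choice of polynomial coordinates makes $A$ triangular with (1) and locally nilpotent $\delta_i$.*

The bracket is the Jacobian bracket of
$$
\Phi=xyz+\frac{x^{a+1}}{a+1}+\frac{y^{b+1}}{b+1}.
$$
The critical locus of $\Phi$ is the affine line $x=y=0$.

Suppose $u,v,t$ are coordinates of the stated kind. After rescaling $\Phi$, we have $\{u,v\}=\Phi_t$, $\{v,t\}=\Phi_u$ and $\{t,u\}=\Phi_v$. Triangularity forces
$$
\Phi=t(cuv+e)+V(u,v),\qquad \alpha_3=c(u\partial_u-v\partial_v),\qquad\delta_3=V_v\partial_u-V_u\partial_v,
$$
with $c,e\in\mathbb C$. We may assume that $V(0,0)=0$.

If $V=0$, the critical locus is empty, all of $\mathbb C^3$, a hyperbola, or three lines.

If $V\ne0$, then (1) forces $c\neq0$, and all monomials $u^iv^j$ of $V$ have the same nonzero value of $i-j$. By symmetry, assume that $u$ divides $V$. The degree $|\cdot|$ from (ii), now attached to $(\delta_3^k/k!)$, vanishes on $V$ and hence on its factor $u$. So $V_v=\delta_3(u)=0$, and $V=\kappa u^k$ with $\kappa\ne0$ and $k\ge1$. The critical locus is given by
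$$
cuv+e=0,\qquad tu=0,\qquad ctv+k\kappa u^{k-1}=0.
$$
These equations force $u=0$. So the locus is empty, a hyperbola, or two lines.

In no case is the locus an affine line, a contradiction. Thus Theorem A covers algebras that do not satisfy the hypotheses of [GL, Theorem 3.9], [LL1], [LL2] or [GY] in any presentation.

**Example 6.2 (separability is necessary).** Let $K=\mathbb F_p(t)$ and $A=K[X_1,X_2]$, with $\{X_2,X_1\}=X_1X_2$. Let $K^\times$ scale both variables with weight one. All hypotheses of [LL1, Theorem 1.1] hold, with $\gamma_1=\gamma_2=1$ and the trivial higher derivation.

The polynomial $X_2^p-tX_1^p$ is irreducible, homogeneous and Poisson central. So it generates a torus-invariant Poisson prime $P$. The field $\operatorname{Frac}(A/P)$ has transcendence degree one over $K$ and a nonzero bracket. It is therefore not a Poisson affine field over $K$, or over any extension of $K$. It contains $t^{1/p}$, so it is inseparable over $K$, in agreement with Theorem B.

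The discrepancy with the arXiv version of [LL1] arises in the proof of its Lemma 3.4, where an equality in $K$ is used as an equality of integer exponents. The proofs above do not use that lemma.
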